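\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{hyp}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\re}{\operatorname{Re}}
\title{The rightmost eigenvalue of deterministic perturbations of complex Ginibre matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the extreme eigenvalue statistics of the sum of a complex Ginibre matrix and a deterministic matrix, which may be non-normal and of any rank. Under a condition on the resolvent of the perturbation, the outermost eigenvalues are close in total variation to a Poisson process with an explicit intensity. This gives the probability that the spectrum lies in a given convex set, and so the laws of the rightmost eigenvalue and of the spectral radius, with no assumption on the shape of the edge. A single curved contact point produces the Gumbel law. For Hermitian perturbations, one formula covers a top eigenvalue of multiplicity at least $N^{\epsilon}$ lying below, at or above the separation threshold.
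\end{abstract}

\section{Introduction and results}

This paper is about the outermost eigenvalues of a non-Hermitian Gaussian matrix with non-zero mean. Of special interest is
$$\alpha(X)=\max\{\re\lambda:\ \lambda\in\Sp X\},$$
whose sign decides the stability of the linear system $\dot x=Xx$ \cite{May}. Let $G$ be the $N\times N$ complex Ginibre matrix, whose entries are independent standard complex Gaussian variables, $\E|G_{ij}|^2=1$. In the centered case the answer is known.

\begin{prop}\label{known}\cite{Bender,CESX}
Set $\ell_N=\frac12\bigl(\log N-5\log\log N-\log(2\pi^4)\bigr)$. Then
$$\lim_{N\to\infty}\P\Bigl(\alpha(G/\sqrt N)\le 1+\frac{1}{2\sqrt N}\Bigl(\sqrt{\ell_N}+\frac{s}{\sqrt{\ell_N}}\Bigr)\Bigr)=e^{-e^{-s}}.$$
\end{prop}

\begin{remark}
The Gumbel law for the spectral radius of $G$ is due to Rider \cite{Rider}; see \cite{MaMeng} for products of Ginibre matrices. Cipolloni, Erd\H{o}s and Xu \cite{CEX} extended both Gumbel laws to complex matrices with centered i.i.d.\ entries.
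\end{remark}

Once a deterministic matrix $A$ is added, the eigenvalues are in general neither determinantal nor rotation invariant. The region that they occupy is understood \cite{Kho,BC,BP}, and so are the outliers created by finitely many spikes \cite{Tao,BC,LZ1}. The finest results at the edge are those of Liu and Zhang \cite{LZ1,LZ2} and of Campbell, Cipolloni, Erd\H{o}s and Ji \cite{CCEJ}. They identify the statistics in a window of size $N^{-1/2}$ around a regular edge point, and \cite{CCEJ} excludes eigenvalues at distance $N^{-1/2+\epsilon}$ from the edge. This does not determine $\alpha$. Indeed $\alpha$ results from a competition between polynomially many windows, each of which contains a candidate with polynomially small probability. To our knowledge, the law of $\alpha(A+G/\sqrt N)$ for a general $A$ has remained open. We obtain it here.

A related work is the treatment by P\'ech\'e \cite{Peche} of Hermitian perturbations of the GUE with growing rank. She keeps all the eigenvalues of the perturbation in the phase of an exact integral formula, and expands at the critical point of this $N$-dependent phase instead of that of its limit. The large parameter is then the number of eigenvalues of the perturbation which that point feels, and this can be far smaller than $N$. We allow for such a regime in the non-Hermitian problem. Her critical point reappears in Theorem \ref{thHerm} as the position of the edge.

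\subsection{The model}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the Schatten norms. The standard normal density is $\varphi$, and $\bar\Phi(h)=\int_h^\infty\varphi$.

\begin{definition}
Given a complex $N\times N$ matrix $A$ and a real number $n\ge1$, the \emph{deformed Ginibre matrix} is $X=A+n^{-1/2}G$.
\end{definition}

The usual choice is $n=N$. Other values arise when one magnifies a cluster of eigenvalues.

\begin{definition}
For $z\notin\Sp A$, set $R_z=(z-A)^{-1}$ and
$$D(z)=n-\|R_z\|_2^2,\qquad \tau(z)=\|R_z\|_4^2,\qquad \gamma(z)=|\Tr R_z^*R_z^2|=\tfrac12|\nabla D(z)|,\qquad h(z)=\frac{D(z)}{\tau(z)}.$$
The \emph{deterministic spectrum} is the compact set $\mathcal S=\Sp A\cup\{D\le0\}$. Outside $\mathcal S$, define the measure
\begin{equation}\label{rho}
\mu(dz)=\rho(z)\,d^2z,\qquad \rho(z)=\frac{\gamma(z)^2}{\pi\,\tau(z)^2}\,\bar\Phi(h(z)).
\end{equation}
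\end{definition}

Throughout, $K\ge2$ is a constant. All the other data may depend on $N$, and none of them is assumed to converge. We are given a number $m$, the \emph{effective multiplicity}, and we always assume that
$$n\le N^K,\qquad \|A\|\le N^K,\qquad N^{1/K}\le m\le N.$$

\begin{hyp}\label{H}
The Borel set $\Omega\subset\C\setminus\mathcal S$ is such that, for every $z\in\Omega$,
\begin{itemize}
\item $\|R_z\|\le K$ and $\tau(z)^2\le Km$,
\item $\|R_z^2\|_2^2\ge m/K$ if $D(z)\le m/K$.
\end{itemize}
\end{hyp}

\begin{remark}\label{bounded}
Suppose that $n=m=N$ and $\|A\|\le K$. Up to enlarging $K$, Assumption \ref{H} then reduces to the single condition $\|R_z\|\le K$. Indeed $\tau^2\le K^4N$, while $D(z)\le N/2$ forces $|z|\le K+2$ and hence $\|R_z^2\|_2^2\ge N(2K+2)^{-4}$.
\end{remark}

\subsection{Results}

\subsubsection{A general perturbation}

The first theorem describes the eigenvalues beyond a regular part of the edge.

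\begin{theo}\label{thPoisson}
Let $\Omega$ satisfy Assumption \ref{H} and $\mu(\Omega)\le K$. Assume also that, on $\Omega$, one has $h\ge\sqrt{\log N}/K$, and $\gamma\ge m/K$ wherever $D\le m/K$. Then the total variation distance between the point process $\Sp X\cap\Omega$ and the Poisson process of intensity $\mu$ on $\Omega$ tends to $0$.
\end{theo}

For the complement of a convex set, the additional conditions can be dispensed with.

\begin{theo}\label{thConvex}
Let $\mathcal C\supset\mathcal S$ be a closed convex set whose complement satisfies Assumption \ref{H}. Then
$$\lim_{N\to\infty}\Bigl|\P(\Sp X\subset\mathcal C)-\exp\bigl(-\mu(\C\setminus\mathcal C)\bigr)\Bigr|=0.$$
\end{theo}

\begin{remark}
Half-planes give the law of $\alpha(X)$, discs that of the spectral radius, and intersections give joint laws. The edge may be flat, and it may come close to $\partial\mathcal C$ at any number of points.
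\end{remark}

When there is one contact point with non-zero curvature, the integral can be evaluated. For $\nu>0$, let $b(\nu)$ be the positive solution of $\nu\, b^{-5/2}e^{-b^2/2}=1$. As $\nu\to\infty$, one has $b(\nu)^2=2\log\nu-\frac52\log(2\log\nu)+o(1)$.

\begin{theo}\label{thGumbel}
Let $z_*$ be a point of $\mathcal S$ with maximal real part $x_*$. Assume that the half-plane $\{\re z>x_*\}$ satisfies Assumption \ref{H}, and that on this half-plane
\begin{equation}\label{curv}
D(z)\ge K^{-1}m\min(1,|z-z_*|^2).
\end{equation}
Set $\gamma_*=\gamma(z_*)$, $\tau_*=\tau(z_*)$, $\kappa=\partial_y^2D(z_*+iy)|_{y=0}$ and $b=b\bigl(\gamma_*/(2\pi\sqrt{\tau_*\kappa})\bigr)$. Then, for every real $s$,
$$\lim_{N\to\infty}\P\Bigl(\alpha(X)\le x_*+\frac{\tau_*}{2\gamma_*}\Bigl(b+\frac sb\Bigr)\Bigr)=e^{-e^{-s}}.$$
\end{theo}

\begin{remark}
For $A=0$ and $n=N$, one has $\gamma_*=\tau_*^2=N$ and $\kappa=2N$, and Proposition \ref{known} is recovered. A non-normal example is the nilpotent Jordan block, with $n=m=N$. There $D(z)=N-\sum_{j<N}(N-j)|z|^{-2j-2}$ and $x_*\to\sqrt2$, and the hypotheses hold because $\|R_z\|\le(|z|-1)^{-1}$. The analogue of Theorem \ref{thGumbel} for the spectral radius is given in Subsection \ref{ext}.
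\end{remark}

\subsubsection{A Hermitian perturbation}

Let $W_N$ be Hermitian, with eigenvalues $\pi_1\ge\dots\ge\pi_N$. Define $w_o>\pi_1$ and $p_j$ by
\begin{equation}\label{wo}
\frac1N\sum_{i=1}^N\frac1{(w_o-\pi_i)^2}=1,\qquad p_j=\sum_{i=1}^N\frac1{(w_o-\pi_i)^j}.
\end{equation}
Thus $w_o$ is the degenerate critical point used in \cite{Peche} for $W_N$ plus a GUE matrix.

\begin{theo}\label{thHerm}
Assume that $\|W_N\|\le N^K$ and $(w_o-\pi_1)^4p_4\ge N^{1/K}$. Set $b=b\bigl(p_3/(2\sqrt2\,\pi\,p_4^{3/4})\bigr)$. Then, for every real $s$,
$$\lim_{N\to\infty}\P\Bigl(\alpha\bigl(W_N+G/\sqrt N\bigr)\le w_o+\frac{\sqrt{p_4}}{2p_3}\Bigl(b+\frac sb\Bigr)\Bigr)=e^{-e^{-s}}.$$
\end{theo}

\begin{remark}
The second condition holds as soon as $\pi_1$ has multiplicity $k_N\ge N^{1/K}$, whatever the value of $\pi_1$ and the other eigenvalues. Suppose for instance that these vanish, that $\pi_1>1$ is fixed and that $k_N=o(N)$. With $\sigma^2=\pi_1^2/(\pi_1^2-1)$, one finds
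$$w_o-\pi_1\sim\sigma\sqrt{k_N/N},\qquad p_3p_4^{-3/4}\sim k_N^{1/4},\qquad \sqrt{p_4}/p_3\sim\sigma/\sqrt N.$$
These are the parameters of a $k_N\times k_N$ Ginibre matrix with entries of variance $\sigma^2/N$, just as a $k_N\times k_N$ GUE appears in \cite{Peche}. Some growth condition is needed, since a simple spike $\pi_1>1$ creates an outlier with Gaussian fluctuations \cite{BC,LZ1}.
\end{remark}

\begin{remark}
Our proofs use that the noise is complex and Gaussian. Real or non-Gaussian noise, and multiplicities growing more slowly than any power of $N$, are not treated.
\end{remark}

\subsection{Sketch of the proof}

Let $\rho_k$ be the $k$-point correlation function of the eigenvalues of $X$. We show that $\rho_k$ is close to $\rho^{\otimes k}$. Two known identities replace the determinantal structure.

Given orthonormal vectors $u_1,\dots,u_k$, let $H_j$ be the orthogonal complement of $u_1,\dots,u_j$, and let $A_j$ be the compression of $A$ to $H_j$. Thus $H_0=\C^N$ and $A_0=A$. Let $du_j$ be the uniform probability on the unit sphere of $H_{j-1}$, and let $\Delta$ be the Vandermonde determinant.

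\begin{prop}\label{schur}\cite{MO,LZ1}
Let $Y$ be a matrix on $H_k$ with independent centered complex Gaussian entries of variance $1/n$. Then
$$\rho_k(z_1,\dots,z_k)=|\Delta(z)|^2\int\prod_{j=1}^k\frac{n^{N-j+1}e^{-n\|(z_j-A_{j-1})u_j\|^2}du_j}{\pi\,(N-j)!}\ \E\prod_{j=1}^k|\det(z_j-A_k-Y)|^2.$$
\end{prop}

This is the partial Schur decomposition. One splits off an eigenvalue $z$ and its eigenvector, which has Jacobian $|\det(z-X')|^2$ where $X'$ is the compression of $X$, and one repeats this $k$ times.

\begin{prop}\label{dual}\cite{Grela,LZ1,MO}
Let $R_1,\dots,R_k$ be invertible $p\times p$ matrices and $\mathcal R=\bigoplus_jR_j$. Let $Y$ and $Q$ be of sizes $p\times p$ and $k\times k$, with independent centered complex Gaussian entries of variance $1/n$. Identifying $Q$ with $Q\otimes 1_p$, one has
$$\E\prod_{j=1}^k|\det(1-R_jY)|^2=\E\det(1+\mathcal RQ\mathcal R^*Q^*).$$
\end{prop}

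To check this, set $\mathcal B=\bigoplus_j(R_j^{-1}-Y)$ and consider the polynomial $\det\left(\begin{smallmatrix}\mathcal B&Q\\-Q^*&\mathcal B^*\end{smallmatrix}\right)$. By antisymmetry in the columns, its Laplacians in $Y$ and in $Q$ agree. Its average over $Y$ at $Q=0$ therefore equals its average over $Q$ at $Y=0$.

Maltsev and Osman \cite{MO} combined these identities with the concentration of quadratic forms in the $u_j$, to study points at microscopic distance in the bulk. We borrow this scheme. Here it has to be run in a moderate deviation regime, and for points at arbitrary mutual distances. A saddle point analysis of the integral over $u_j$ yields the factor $\varphi(h(z_j))$. The integral over $Q$ is oscillatory, and after a deformation of contours it yields $\prod_{i,j}\Lambda(z_i,z_j)^{-1}$, where
$$\Lambda(z,w)=n-\Tr R_zR_w^*.$$
By the resolvent identity, the off-diagonal factors of this product are cancelled by $|\Delta|^2$ and by the change in the determinants under compression. This cancellation is the source of the Poisson statistics. Theorem \ref{thConvex} then follows from a quantitative Hopf lemma for the superharmonic function $D$.

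\section{Proof of Theorem \ref{thPoisson}}\label{secP}

Set $L=\log N$ and fix $k$. Constants $c,C>0$ depend only on $K$ and $k$, and $N$ is large. We write $a\prec a'$, or $a=O_\prec(a')$, if $|a|\le L^Ca'$. A quantity is \emph{negligible} if it is $O(N^{-q})$ for every $q$. All the estimates are uniform in the points considered. Define
$$\Omega'=\{z\in\Omega:\ D(z)\le L\sqrt m,\ |z|\le N^{K+2}\}.$$
Since $\|R_z^2\|_2\le\tau(z)$, the hypotheses give, on $\Omega'$,
\begin{equation}\label{basic}
\|R_z\|\le K,\qquad cm\le\|R_z^2\|_2^2\le\tau^2\le Cm,\qquad\gamma\ge cm,\qquad c\sqrt{Lm}\le D\le L\sqrt m.
\end{equation}
We call $z$ and $w$ \emph{separated} if $|\Lambda(z,w)|\ge L^{10}\sqrt m$. The main step is the following.

\begin{prop}\label{factor}
Let $z_1,\dots,z_k\in\Omega'$. Up to a negligible additive error, $\rho_k(z_1,\dots,z_k)\prec\prod_j\rho(z_j)$. If the points are pairwise separated then, up to a negligible additive error,
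$$\rho_k(z_1,\dots,z_k)=(1+o(1))\prod_j\rho(z_j).$$
\end{prop}

\subsection{Rewriting the correlation functions}

Let $\mathbf P$ be the law of $(u_1,\dots,u_k)$ under which $u_j$, given the preceding vectors, has density proportional to $e^{-n\|(z_j-A_{j-1})u_j\|^2}$. Set $v_j=\sqrt n\,u_j$ and $R_{j,l}=(z_j-A_l)^{-1}$, extended by $0$ on $H_l^\perp$. The Schur complement formulas read
\begin{equation}\label{update}
\frac{\det(z_j-A_l)}{\det(z_j-A_{l-1})}=\frac{v_l^*R_{j,l-1}v_l}{n},\qquad
R_{j,l}=R_{j,l-1}-\frac{R_{j,l-1}v_lv_l^*R_{j,l-1}}{v_l^*R_{j,l-1}v_l}.
\end{equation}
In particular, all these inverses exist almost surely.

Let $R$ be an invertible $p\times p$ matrix and $g$ a standard complex Gaussian vector. In polar coordinates, $S=\|Rg\|^2$ and $u=Rg/\sqrt S$ have joint law
\begin{equation}\label{polar}
|\det R|^{-2}\,\frac{t^{p-1}}{(p-1)!}\,e^{-t\|R^{-1}u\|^2}\,dt\,du.
\end{equation}
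Denote by $f(R)$ the density of $S$ at the point $n$, and set $f_j=f(R_{j,j-1})$, computed on $H_{j-1}$. By (\ref{polar}), under $\mathbf P$ and given the preceding vectors, $v_j$ is distributed as $R_{j,j-1}g$ conditioned to have squared norm $n$.

\begin{prop}\label{rewrite}
One has $\rho_k=\pi^{-k}|\Delta(z)|^2\,\mathbf E[\mathcal W]$, where
$$\mathcal W=I\,\prod_{j=1}^kf_j\prod_{1\le j\le l\le k}|v_l^*R_{j,l-1}v_l|^2,\qquad
I=\int_{\C^{k\times k}}e^{-n\Tr QQ^*}\det(1+\mathcal RQ\mathcal R^*Q^*)\frac{dQ}{\pi^{k^2}},$$
and $\mathcal R=\bigoplus_jR_{j,k}$. In the exponent, $Q$ is a $k\times k$ matrix.
\end{prop}

\paragraph{Proof of Proposition \ref{rewrite}:}
Set
$$a_j=|\det(z_j-A)|^2\frac{n^{N-j}}{(N-j)!}\int e^{-n\|(z_j-A_{j-1})u_j\|^2}du_j,\qquad
\Theta=\E\prod_{j=1}^k\frac{|\det(z_j-A_k-Y)|^2}{|\det(z_j-A)|^2}.$$
Proposition \ref{schur} says that $\rho_k=\pi^{-k}|\Delta|^2\,\mathbf E[n^k\Theta\prod_ja_j]$. By (\ref{polar}) and Proposition \ref{dual},
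$$\Theta\prod_ja_j=n^{k^2}I\prod_jf_j\,\frac{|\det(z_j-A_k)|^2}{|\det(z_j-A_{j-1})|^2}.$$
The first formula in (\ref{update}) now gives $n^k\Theta\prod_ja_j=\mathcal W$. $\blacksquare$

\medskip
To discard atypical vectors, we need a bound valid for all of them.

\begin{lemma}\label{crude}
Assume that $z_j\in\Omega$, $|z_j|\le N^{K+2}$ and $D(z_j)\ge1$ for every $j$. Then $0\le\mathcal W\le N^C$. If $k=1$, then also $\mathcal W\le N^Cf(R_{z_1})$.
\end{lemma}

\paragraph{Proof of Lemma \ref{crude}:}
We bound $\Theta$ and the $a_j$ by $N^C$. This is enough, as $a_1=f(R_{z_1})$. Fix $j$. Let $\beta_1\ge\dots\ge\beta_N$ be the squared singular values of $z_j-A$, and $\beta_1'\ge\dots\ge\beta_{N-q}'$ those of $z_j-A_q$. By interlacing, $\beta_i'\le\beta_i$, and $\beta_i'\ge\beta_{i+2q}$ for $i\le N-2q$.

Take first $q=j-1$. The squared moduli of the coordinates of a uniform unit vector are uniform on the simplex. Hence $a_j/\prod_i\beta_i$ is the value at $n$ of the convolution of the $N-q$ functions $e^{-\beta_i't}1_{t\ge0}$. The first $N-2q-1$ of them have integrals at most $1/\beta_{i+2q}$. The convolution of the other $q+1$ is at most $n^q$ on $[0,n]$. Thus $a_j\le n^q\beta_1^{2q+1}\le N^C$.

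Take now $q=k$. Proposition \ref{dual}, with $k$ equal matrices, gives
\begin{align*}
\E|\det(z_j-A_k-Y)|^{2k}&=\E\prod_{i\le N-k}\det(\beta_i'+QQ^*)\le\prod_{i\le N-k}\beta_i^k\ \E\, e^{\|R_{z_j}\|_2^2\Tr QQ^*}\\
&\le|\det(z_j-A)|^{2k}\Bigl(\frac{K^2n}{D(z_j)}\Bigr)^{k^2}.
\end{align*}
H\"older's inequality then yields $\Theta\le N^C$. $\blacksquare$

\subsection{Estimate for $f_j$}

\begin{lemma}\label{saddle}
Let $R$ be an invertible $p\times p$ matrix, with $N/2\le p\le N$. Set $\tau=\|R\|_4^2$ and $D=n-\|R\|_2^2$. Assume that $\|R\|\prec1$, $cm\le\tau^2\le Cm$ and $0\le D\le2L\sqrt m$. Then
$$f(R)=(1+o(1))\,\tau^{-1}\varphi(D/\tau).$$
Moreover, for every matrix $P$, conditionally on $\|Rg\|^2=n$, the inequality
\begin{equation}\label{conc}
|g^*Pg-\Tr P|\le L^3\|P\|_2
\end{equation}
fails with negligible probability.
\end{lemma}

\paragraph{Proof of Lemma \ref{saddle}:}
Let $s_1\ge s_2\ge\cdots$ be the eigenvalues of $R^*R$. Then $S$ is distributed as $\sum_is_i\xi_i$, with independent standard exponential variables $\xi_i$. With $\theta_o=D/\tau^2\prec m^{-1/2}$, Fourier inversion gives
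$$f(R)=\frac1{2i\pi}\int_{\theta_o+i\mathbb R}e^{-n\theta}\prod_i\frac1{1-\theta s_i}\,d\theta.$$
Put $\theta=\theta_o+ix/\tau$. Since $\sum_i s_i^3\prec m$, for bounded $x$ the logarithm of the integrand is
$$-D\theta+\frac{\tau^2\theta^2}2+O_\prec(m^{-1/2})=-\frac{D^2}{2\tau^2}-\frac{x^2}2+o(1).$$
For every real $x$, the modulus of the integrand, divided by its value at $x=0$, is at most
$$\prod_i\Bigl(1+\frac{x^2s_i^2}{\tau^2}\Bigr)^{-1/2}\le\Bigl(1+\frac{x^2s_1^2}{\tau^2}\Bigr)^{-\tau^2/(2s_1^2)}\le\frac1{1+x^2/2}.$$
Here we used the concavity of the logarithm and $\tau^2\ge2s_1^2$. Dominated convergence proves the first claim. In particular $f(R)\ge e^{-CL^2}$.

Let $\mathcal U$ be the set of unit vectors $u$ such that $\sqrt nR^{-1}u$ violates (\ref{conc}). For $t$ in $J=[n(1-1/p),n]$, the density (\ref{polar}) at $(t,u)$ is at least $e^{-1}$ times its value at $(n,u)$. Hence
$$f(R)\,\P(u\in\mathcal U\mid S=n)\le\frac{ep}n\,\P(u\in\mathcal U,\ S\in J).$$
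On the last event, $g=\sqrt{S/n}\,\sqrt nR^{-1}u$. As $|\Tr P|\le\sqrt p\,\|P\|_2$, this implies $|g^*Pg-\Tr P|>\frac12L^3\|P\|_2$. The Hanson--Wright inequality \cite{RV} gives $\P(|g^*Pg-\Tr P|>x\|P\|_2)\le Ce^{-cx}$ for $x\ge1$. So the conditional probability is at most $N^Ce^{CL^2-cL^3}$. $\blacksquare$

\subsection{Estimate for $I$}

\begin{lemma}\label{osc}
Let $R_1,\dots,R_k$ satisfy $\|R_j\|\prec1$ and $\|R_j\|_4^4\le Cm$. Set $\Lambda_{ij}=n-\Tr R_iR_j^*$, and assume that $\Lambda_{jj}\ge c\sqrt{Lm}$ for every $j$. Let $\mathcal P$ be a set of ordered pairs $(i,j)$, $i\ne j$, for which $|\Lambda_{ij}|\ge\frac12L^{10}\sqrt m$. Then the integral $I$ built on $\mathcal R=\bigoplus_j R_j$ satisfies
$$|I|\le C\prod_{(i,j)\in\mathcal P}|\Lambda_{ij}|^{-1}\prod_{(i,j)\notin\mathcal P}m^{-1/2}.$$
If $\mathcal P$ contains all the pairs with $i\neq j$, then $I=(1+o(1))\prod_{i,j}\Lambda_{ij}^{-1}$.
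\end{lemma}

\paragraph{Proof of Lemma \ref{osc}:}
Note that $\re\Lambda_{ij}>0$ and $|\Lambda_{ij}|\le2n$, so that negligible additive errors are harmless. Write
$$Q_{ij}=\sqrt{t_{ij}}\,e^{i\vartheta_{ij}},\qquad\tilde Q_{ji}=\sqrt{t_{ij}}\,e^{-i\vartheta_{ij}},\qquad\mathcal K=\mathcal RQ\mathcal R^*\tilde Q,\qquad F(t,\vartheta)=e^{-n\sum t_{ij}}\det(1+\mathcal K).$$
Then $I$ is the integral over $t\in\mathbb R_+^{k^2}$ of the average of $F$ over the angles. This average is an entire function of $t$, since only integer powers of the $t_{ij}$ survive.

For $t\in\mathbb R_+^{k^2}$, one has $|\det(1+\mathcal K)|\le e^{\|\mathcal K\|_1}$ and
$$\|\mathcal K\|_1\le\|\mathcal RQ\|_2\|\mathcal R^*Q^*\|_2\le\max_j\|R_j\|_2^2\,\sum t_{ij}.$$
As $\Lambda_{jj}\ge\sqrt m$, it follows that
\begin{equation}\label{global}
|F(t,\vartheta)|\le e^{-\sqrt m\sum t_{ij}}.
\end{equation}
Set $t_1=L^2/\sqrt m$ and $t_0=L^{-8}/\sqrt m$. By (\ref{global}), we may restrict each $t_{ij}$ to $[0,t_1]$.

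Now let the $t_{ij}$ be complex, with $\re t_{ij}\ge0$ and $|t_{ij}|\le2t_1$, and use the principal square root. Then $\|\mathcal K\|\prec m^{-1/2}$, so that
$$F=\exp\Bigl(-\sum_{i,j}\Lambda_{ij}t_{ij}+\psi(t,\vartheta)\Bigr),\qquad\psi=\Tr\bigl(\log(1+\mathcal K)-\mathcal K\bigr).$$
Let $t,t'$ be two such points with $|t_{ij}-t'_{ij}|\le t_0$ for all $i,j$. Then $|\sqrt{t_{ij}}-\sqrt{t'_{ij}}|\le\sqrt{t_0}$. H\"older's inequality and $\|\mathcal R\|_4^2\le C\sqrt m$ give $\|\mathcal K\|_2,\|\mathcal K'\|_2\le C\sqrt m\,t_1$ and $\|\mathcal K-\mathcal K'\|_2\le C\sqrt{mt_1t_0}$. The differential of $\psi$ is $\Tr\bigl[((1+\mathcal K)^{-1}-1)\,d\mathcal K\bigr]$. Therefore
\begin{equation}\label{lip}
|\psi(t,\vartheta)-\psi(t',\vartheta)|\le Cm\,t_1^{3/2}t_0^{1/2}=C/L.
\end{equation}

For $(i,j)\in\mathcal P$, let $\omega_{ij}=\overline{\Lambda_{ij}}/|\Lambda_{ij}|$ be the direction of steepest descent. We replace the segment $[0,t_1]$ with the polygonal contour
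$$0\ \to\ t_0\omega_{ij}\ \to\ t_1+t_0\omega_{ij}\ \to\ t_1.$$
Its points are $t_{ij}=x_{ij}+y_{ij}\omega_{ij}$, with $0\le x_{ij}\le t_1$ and $0\le y_{ij}\le t_0$. For the other pairs we keep $t_{ij}=x_{ij}$ and $y_{ij}=0$. Comparing $t$ with the real point $x$, we obtain from (\ref{global}) and (\ref{lip})
\begin{equation}\label{oncontour}
|F(t,\vartheta)|\le2\exp\Bigl(-\sqrt m\sum x_{ij}-\sum|\Lambda_{ij}|y_{ij}\Bigr).
\end{equation}
On the second side of a polygon $|\Lambda_{ij}|y_{ij}\ge L^2/2$, and on the third $\sqrt m\,x_{ij}=L^2$. So only the first sides contribute, and integrating (\ref{oncontour}) proves the upper bound.

Assume finally that $\mathcal P$ contains all the pairs with $i\ne j$. On the first sides, (\ref{lip}) allows us to set the off-diagonal variables to $0$ in $\psi$, at the cost of a factor $1+O(1/L)$. The remaining integrand is positive, and each $dt_{ij}$ has constant argument. Hence
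$$I=(1+o(1))\prod_{i\ne j}\Lambda_{ij}^{-1}\ \prod_j\int_0^{t_1}e^{-nt}\det(1+tR_jR_j^*)\,dt.$$
The last integrand lies between $e^{-\Lambda_{jj}t-Cmt^2}$ and $e^{-\Lambda_{jj}t}$. As $m/\Lambda_{jj}^2\le C/L$, its integral is $(1+o(1))/\Lambda_{jj}$. $\blacksquare$

\subsection{Estimate for the compressed resolvents}

Set $T(z,w)=\Tr R_w^*R_zR_w$. The resolvent identity $R_z-R_w=(w-z)R_zR_w$ gives
\begin{equation}\label{key}
(z-w)\,T(z,w)=\Lambda(z,w)-D(w).
\end{equation}
This is the identity responsible for the cancellation. We first show that $T$ stays away from $0$.

\begin{lemma}\label{two}
There is a constant $c_o>0$ such that the following holds for $z,w\in\Omega'$.
\begin{itemize}
\item If $|z-w|\le c_o$, then $|T(z,w)|\ge\gamma(w)/2$ and $\gamma(z)\le2\gamma(w)$.
\item If $|z-w|>c_o$, then $\|R_z-R_w\|_2^2\ge cm$ and $|(z-w)T(z,w)|\ge\frac14\|R_z-R_w\|_2^2$.
\end{itemize}
\end{lemma}

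\paragraph{Proof of Lemma \ref{two}:}
By H\"older's inequality, the trace of a product of four matrices among $R_z$, $R_w$ and their adjoints is $O(m)$. By the resolvent identity, both $|T(z,w)-T(w,w)|$ and $|T(z,z)-T(w,w)|$ are thus at most $Cm|z-w|$. Since $|T(w,w)|=\gamma(w)\ge cm$, the first claim follows.

Next, $R_z^2=R_zR_w(1+(w-z)R_z)$, so that
$$\|R_z-R_w\|_2\ge\frac{|z-w|}{1+K|z-w|}\,\|R_z^2\|_2\ge c\sqrt m\qquad\text{if }|z-w|>c_o.$$
Moreover $2\re\Lambda(z,w)=D(z)+D(w)+\|R_z-R_w\|_2^2$. We conclude with (\ref{key}) and $0<D\le L\sqrt m$. $\blacksquare$

\medskip
Fix $z_1,\dots,z_k\in\Omega'$. At step $l$, write $\hat R_j=R_{j,l-1}$ and $v_l=\hat R_lg$. We say that step $l$ is \emph{good} if (\ref{conc}) holds for the $3k$ matrices
$$\hat R_l^*\hat R_j\hat R_l,\qquad(\hat R_j\hat R_l)^*(\hat R_j\hat R_l),\qquad(\hat R_j^*\hat R_l)^*(\hat R_j^*\hat R_l),\qquad1\le j\le k.$$

\begin{lemma}\label{compress}
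Outside an event of negligible $\mathbf P$-probability, all the steps are good. In that case, for all $j,l\le k$, the matrix $R_{j,l}-R_{z_j}$ has rank at most $l$ and norm $\prec1$, and
\begin{equation}\label{quad}
v_l^*R_{j,l-1}v_l=(1+o(1))\,T(z_j,z_l).
\end{equation}
\end{lemma}

\paragraph{Proof of Lemma \ref{compress}:}
We argue by induction, and assume the claim on ranks and norms at level $l-1$. Replacing the $R_{z_j}$ with the $\hat R_j$ then changes the trace of any product of at most four resolvents or adjoints by $O_\prec(1)$. By (\ref{basic}), Lemma \ref{saddle} applies to $\hat R_l$. So step $l$ is good, up to a negligible conditional probability.

Set $T=T(z_j,z_l)$ and $\hat T=\Tr\hat R_l^*\hat R_j\hat R_l$. We claim that
\begin{equation}\label{That}
\hat T=(1+o(1))\,T,\qquad|T|\ge c\sqrt m\,\|\hat R_j\hat R_l\|_2.
\end{equation}
If $|z_j-z_l|\le c_o$, this follows from $|T|\ge cm$ and $\|\hat R_j\hat R_l\|_2\le C\sqrt m$. Otherwise, we apply (\ref{key}) and the resolvent identity to both $A$ and $A_{l-1}$. This gives
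$$(z_j-z_l)(\hat T-T)\prec1,\qquad|z_j-z_l|\,\|\hat R_j\hat R_l\|_2=\|\hat R_j-\hat R_l\|_2\le2\|R_{z_j}-R_{z_l}\|_2,$$
and (\ref{That}) follows from the second part of Lemma \ref{two}.

At a good step, $v_l^*\hat R_jv_l-\hat T\prec\|\hat R_j\hat R_l\|_2$. Together with (\ref{That}), this proves (\ref{quad}). Furthermore, $\|P\|_2\le\Tr P$ for $P\ge0$, so that
$$\|\hat R_jv_l\|^2\le2L^3\|\hat R_j\hat R_l\|_2^2,\qquad\|\hat R_j^*v_l\|^2\le2L^3\|\hat R_j^*\hat R_l\|_2^2\le CL^3m.$$
By (\ref{That}) again, the rank one term in (\ref{update}) has norm at most $CL^3$. This completes the induction. $\blacksquare$

\paragraph{Proof of Proposition \ref{factor}:}
By Lemmas \ref{crude} and \ref{compress}, and since $|\Delta|\le N^C$, we may restrict the expectation in Proposition \ref{rewrite} to the event that all the steps are good. On this event, compression changes $D$, $\tau^2$ and $\Lambda$ by $O_\prec(1)$. Lemma \ref{saddle} thus gives $f_j=(1+o(1))\varphi(h(z_j))/\tau(z_j)$. With (\ref{quad}) and (\ref{key}), we obtain
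$$|\Delta|^2\,\mathcal W=(1+o(1))\ I\ \prod_j\frac{\gamma(z_j)^2\varphi(h(z_j))}{\tau(z_j)}\ \prod_{j<l}|\Lambda(z_j,z_l)-D(z_l)|^2.$$
A factor of the last product is $(1+o(1))\Lambda(z_j,z_l)\Lambda(z_l,z_j)$ if the pair is separated, and is $\prec m$ otherwise. We apply Lemma \ref{osc} to the $R_{j,k}$, with $\mathcal P$ the set of separated pairs. The product of $I$ and of these factors is then $\prec\prod_jD(z_j)^{-1}$ in all cases. It is $(1+o(1))\prod_jD(z_j)^{-1}$ if all the pairs are separated. Finally $D=h\tau$, and $\varphi(h)/h=(1+o(1))\bar\Phi(h)$ because $h\to\infty$. $\blacksquare$

\subsection{End of the proof}\label{end}

We first remove $\Omega\setminus\Omega'$. The Cauchy--Schwarz inequality gives $\gamma^2/\tau^2\le\|R_z\|_2^2\le n$. If $D(z)>L\sqrt m$, then $h(z)\ge L/\sqrt K$. If $|z|>N^{K+2}$, then $\|R_z\|\le2/|z|$ and $h(z)\ge|z|$. Hence $\mu(\Omega\setminus\Omega')$ is negligible.

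With probability tending to one, $\|X\|\le N^{K+2}$. Let $z\in\Omega$ satisfy $|z|\le N^{K+2}$ and $D(z)>L\sqrt m$. We tilt the law of $S=\sum_is_i\xi_i$ by $e^{\theta S}$, with $\theta=L/(2K\sqrt m)$. The tilted density is at most $1/s_1\le\|z-A\|^2$, so that
$$f(R_z)\le N^Ce^{-n\theta}\prod_i(1-\theta s_i)^{-1}\le N^Ce^{-\theta D+\theta^2\tau^2}\le N^Ce^{-L^2/(4K)}.$$
By Lemma \ref{crude}, $\rho_1(z)$ is negligible. So, with probability tending to one, $X$ has no eigenvalue in $\Omega\setminus\Omega'$.

Next, fix $w\in\Omega'$, and let $z\in\Omega'$ be a point that is not separated from $w$. By (\ref{key}) and Lemma \ref{two}, one has $|z-w|\le c_o$, and then $|z-w|\prec\sqrt m/\gamma(w)$ and $\gamma(z)\le2\gamma(w)$. The $\mu$-measure of the set of such $z$ is therefore
$$\prec\frac m{\gamma(w)^2}\cdot\frac{\gamma(w)^2}m\,\bar\Phi(\sqrt L/K)\le N^{-1/(2K^2)}.$$
As $\mu(\Omega')\le K$ and $\Omega'$ has area at most $N^C$, Proposition \ref{factor} implies that, for every $k$,
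\begin{equation}\label{L1}
\varepsilon_k:=\int_{\Omega'^k}|\rho_k-\rho^{\otimes k}|\longrightarrow0.
\end{equation}

Let $\Psi$ be a measurable function of finite configurations, with values in $[0,1]$. By M\"obius inversion, $\Psi(\xi)=\sum_{\eta\subset\xi}\hat\Psi(\eta)$ with $|\hat\Psi(\eta)|\le2^{|\eta|}$. Truncate this sum to $|\eta|\le q$. The error vanishes if $|\xi|\le q$. It is at most $3^{q+1}\binom{|\xi|}{q+1}$ otherwise, because $\binom{|\xi|}k\le\binom{|\xi|}{q+1}\binom{q+1}k$ for $k\le q+1\le|\xi|$. The expectations of $\Psi$ under the two processes on $\Omega'$ thus differ by at most
$$\sum_{k=1}^q\frac{2^k}{k!}\,\varepsilon_k+\frac{3^{q+1}}{(q+1)!}\bigl(2K^{q+1}+\varepsilon_{q+1}\bigr).$$
This bound does not depend on $\Psi$. Letting $N\to\infty$ and then $q\to\infty$ proves Theorem \ref{thPoisson}. $\blacksquare$

\section{Proof of Theorem \ref{thConvex}}

We use convexity in only one way: every $z_o\notin\mathcal C$ lies on the boundary of a closed half-plane $\Pi$ disjoint from $\mathcal C$. We write the points of $\Pi$ as $z_o+\mathbf n(x+iy)$, with $|\mathbf n|=1$ and $x\ge0$. On $\C\setminus\mathcal C$, one has $D>0$, and differentiation and H\"older's inequality give
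\begin{equation}\label{deriv}
(\partial_x^2+\partial_y^2)D=-4\|R_z^2\|_2^2,\qquad|\nabla^2D|+|\nabla^3D|+|\nabla\tau^2|\le C_1m,
\end{equation}
where $C_1\ge1$ depends only on $K$.

\subsection{Estimate for $\gamma$}

\begin{lemma}\label{hopf}
There is $c>0$ such that, if $z_o\notin\mathcal C$ and $D(z_o)\le cm$, then $\gamma(z_o)\ge cm$.
\end{lemma}

\paragraph{Proof of Lemma \ref{hopf}:}
Take $c\le1/K$ and $r=1/(4K)$. The disc of radius $r$ centered at $z_1=z_o+r\mathbf n$ lies in $\Pi$. On this disc, $R_{z_o}^2=R_z^2(1+(z-z_o)R_{z_o})^2$, whence
$$4\|R_z^2\|_2^2\ge4\,(2/3)^4\,\|R_{z_o}^2\|_2^2\ge m/(2K).$$
The function $D(z)-\frac m{8K}(r^2-|z-z_1|^2)$ is thus superharmonic on the disc and non-negative on its boundary. It is then non-negative inside. For $0\le x\le r$, we deduce that
$$\frac{mrx}{8K}\le D(z_o+x\mathbf n)\le D(z_o)+2\gamma(z_o)x+C_1mx^2.$$
Choose $x=r/(32KC_1)$. If $D(z_o)\le mrx/(32K)$, we obtain $\gamma(z_o)\ge mr/(32K)$. $\blacksquare$

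\subsection{Estimate for $\mu$}

Set $H=\frac1{10}\sqrt{\log m}$ and $\Omega_o=\{z\notin\mathcal C:\ h(z)\ge H\}$.

\begin{lemma}\label{mass}
If $N$ is large and $\Omega_o\ne\C\setminus\mathcal C$, then $\mu(\Omega_o)\ge cm^{1/8}$.
\end{lemma}

\paragraph{Proof of Lemma \ref{mass}:}
Start from a point outside $\mathcal C$ where $h<H$, and move away from $\mathcal C$ along a ray. As $h$ is continuous and tends to infinity, we find $z_o\notin\mathcal C$ with $h(z_o)=2H$. Then $D(z_o)\le CH\sqrt m$. By Assumption \ref{H} and Lemma \ref{hopf}, $\tau(z_o)^2\ge cm$ and $\gamma(z_o)\ge cm$. Since $D>0$ on the line $\partial\Pi$, (\ref{deriv}) forces $|\partial_yD(z_o)|\le C\sqrt{mD(z_o)}$.

Consider the rectangle $0\le x\le\sqrt m/\gamma(z_o)$, $|y|\le m^{-1/4}$. On it, Taylor's formula gives
$$|D-D(z_o)|\le C\sqrt{Hm}=o(D(z_o)),$$
while $\tau$ and $\gamma$ vary by factors $1+o(1)$. Thus $H\le h\le3H$ on the rectangle, and its $\mu$-measure is at least
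$$c\,\frac{\gamma(z_o)^2}m\cdot\frac{\sqrt m}{\gamma(z_o)}\cdot m^{-1/4}\,\bar\Phi(3H)\ge cm^{1/4}\,\bar\Phi(3H)\ge cm^{1/8}.\quad\blacksquare$$

We can now conclude. By Lemma \ref{hopf}, and after enlarging $K$, Theorem \ref{thPoisson} applies to every Borel subset of $\Omega_o$ with bounded $\mu$-measure. Passing to a subsequence, we may assume that $\mu(\C\setminus\mathcal C)$ is bounded or tends to infinity.

In the first case, Lemma \ref{mass} shows that $\Omega_o=\C\setminus\mathcal C$ for large $N$, and Theorem \ref{thPoisson} gives the result. In the second case, Lemma \ref{mass} shows that $\mu(\Omega_o)\to\infty$. For any fixed $t>0$, we apply Theorem \ref{thPoisson} to a subset of $\Omega_o$ of measure $t$, and find $\limsup\P(\Sp X\subset\mathcal C)\le e^{-t}$. Both terms in Theorem \ref{thConvex} then tend to $0$. $\blacksquare$

\section{Proofs of Theorem \ref{thGumbel} and Theorem \ref{thHerm}}

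\subsection{Expansion at the contact point}\label{expansion}

We first prove Theorem \ref{thGumbel}. The resolvent is bounded on $\{\re z>x_*\}$, so our estimates extend by continuity to the closed half-plane, and $D(z_*)=0$. Write $z=z_*+x+iy$. Since $D\ge0$ for $x\ge0$, one has $\partial_yD(z_*)=0$ and $\partial_xD(z_*)=2\gamma_*$. By Lemma \ref{hopf}, $\gamma_*\ge cm$. By Assumption \ref{H}, (\ref{curv}) and (\ref{deriv}), both $\tau_*^2$ and $\kappa$ lie between $cm$ and $Cm$. Set
$$\hat h=\frac{2\gamma_*x+\kappa y^2/2}{\tau_*},\qquad U=\{x\ge0,\ \hat h\le L^2\}.$$
Taylor's formula gives
\begin{equation}\label{taylor}
D(z)=\tau_*\hat h+O\bigl(m(x^2+x|y|+|y|^3)\bigr).
\end{equation}

If $D(z)\le L\sqrt m$, then $|z-z_*|\prec m^{-1/4}$ by (\ref{curv}). The error in (\ref{taylor}) is then $o(\tau_*\hat h)$, so that $z\in U$. By the first estimate of Subsection \ref{end}, the rest of the half-plane has negligible $\mu$-measure.

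On $U$, one has $x\prec m^{-1/2}$ and $y\prec m^{-1/4}$. Hence $h=\hat h+O_\prec(m^{-1/4})$, and
$$\rho(z)=(1+o(1))\,\frac{\gamma_*^2}{\pi\tau_*^2}\,\bar\Phi(\hat h).$$
The integral of the right-hand side over $\{x\ge0\}\setminus U$ is negligible too.

Let $\nu=\gamma_*/(2\pi\sqrt{\tau_*\kappa})$. As $cm^{1/4}\le\nu\le N^C$, the number $b$ is of order $\sqrt L$. Set $h_o=b+s/b$. For $t\ge0$, the ratio $\bar\Phi(h_o+t/h_o)/\bar\Phi(h_o)$ is at most $e^{-t}$ and converges to $e^{-t}$. By dominated convergence,
\begin{align*}
\mu\Bigl(x>\frac{\tau_*h_o}{2\gamma_*}\Bigr)&=(1+o(1))\,\frac{\gamma_*^2}{\pi\tau_*^2}\cdot\frac{\varphi(h_o)}{h_o}\cdot\frac{\tau_*}{2\gamma_*h_o}\cdot\sqrt{\frac{2\pi\tau_*}{\kappa h_o}}+o(1)\\
&=(1+o(1))\,\nu\,h_o^{-5/2}e^{-h_o^2/2}+o(1)\ \longrightarrow\ e^{-s}.
\end{align*}
Theorem \ref{thConvex}, applied to a half-plane, now yields Theorem \ref{thGumbel}. $\blacksquare$

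\subsection{The Hermitian case}

We magnify the picture around the critical point. Set $d=w_o-\pi_1$ and $d_i=(w_o-\pi_i)/d\ge1$. By (\ref{wo}), $N^{-1/2}\le d\le1$. Dividing $W_N+G/\sqrt N$ by $d$ gives a deformed Ginibre matrix, for which we take
$$A=W_N/d,\qquad n=Nd^2=\sum_id_i^{-2},\qquad m=d^4p_4=\sum_id_i^{-4},\qquad z_*=w_o/d.$$
The standing bounds on $n$, $\|A\|$ and $m$ hold with $K+2$ in place of $K$.

For $\re z\ge z_*$, the eigenvalues $r_i=|z-\pi_i/d|^{-2}$ of $R_z^*R_z$ satisfy $r_i\le(d_i^2+|z-z_*|^2)^{-1}$. Hence $\|R_z\|\le1$, $\tau(z)^2\le m$, and
$$D(z)=\sum_i(d_i^{-2}-r_i)\ge\sum_i\frac{|z-z_*|^2}{d_i^2(d_i^2+|z-z_*|^2)}\ge\frac m2\min(1,|z-z_*|^2).$$
As $D(z_*)=0$, the point $z_*$ is the rightmost point of $\mathcal S$, and (\ref{curv}) holds. Since $R_z$ is normal,
$$\|R_z^2\|_2^2=\sum_ir_i^2=m-\sum_i(d_i^{-2}-r_i)(d_i^{-2}+r_i)\ge m-2D(z),$$
so that Assumption \ref{H} holds as well. Finally $\gamma_*=d^3p_3$, $\tau_*=d^2\sqrt{p_4}$ and $\kappa=2d^4p_4$. Inserting these values in Theorem \ref{thGumbel} and multiplying back by $d$ proves Theorem \ref{thHerm}. $\blacksquare$

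\subsection{Extensions}\label{ext}

We close with the spectral radius, in the setting of Remark \ref{bounded}. Let $z_*$ be a point of $\mathcal S$ of maximal modulus $r_*$. Assume that $\|R_z\|\le K$ and (\ref{curv}) hold for $|z|>r_*$. The first condition forces $r_*\ge1/K$, because $A$ has an eigenvalue in the disc of radius $r_*$.

Use the coordinates $z=z_*(1+x/r_*)e^{iy/r_*}$, and let $\kappa$ be the second derivative of $D$ in $y$ at $z_*$. Here $\gamma\le CN$. So the derivatives of $D$ of order at most three in these coordinates are $O(m)$ near $z_*$, and the area element is $(1+o(1))\,dx\,dy$ on $U$. The computation of Subsection \ref{expansion} therefore applies unchanged. With $b$ defined as in Theorem \ref{thGumbel}, Theorem \ref{thConvex} for discs gives
$$\lim_{N\to\infty}\P\Bigl(\max_{\lambda\in\Sp X}|\lambda|\le r_*+\frac{\tau_*}{2\gamma_*}\Bigl(b+\frac sb\Bigr)\Bigr)=e^{-e^{-s}}.$$

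\end{document}
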